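# Bounding the Color Dependence of Jet Quenching in Heavy-Ion Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gluon jets lose more energy in the quark-gluon plasma than quark jets do. A recent Bayesian analysis found a ratio of mean losses $C_R\approx3.5$, and argued that multi-parton quenching makes the Casimir value $9/4$ a lower bound. We prove that, in the non-linear evolution which resums multi-parton quenching, $9/4$ is an upper bound. With full leading-order splitting functions, exact energy conservation, the standard resolved phase space and a running coupling frozen at $\alpha_s\le1/3$, we obtain $6/5\le C_R\le9/4$ for every jet energy, cone size and path-length distribution. For an arbitrary splitting rate, $2-\gamma\le C_R\le9/4$ whenever the quark-jet loss grows with energy, but no faster than $p_T^\gamma$. We also bound the Laplace transforms of the quenching weights, which gives a test on suppression factors that needs no parametrization. Finally, we show that a fit with a common shape for the two flavors reports super-Casimir scaling even when Casimir scaling is exact.

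## I. Introduction

Energetic partons produced in heavy-ion collisions cross a quark-gluon plasma before they are observed as jets. The plasma couples to color, so the difference between quark and gluon jets is a basic test of how jets lose energy. When the jet and medium scales are well separated, the spectrum factorizes as [1]

$$
\sigma^{AA}(p_T)=\sum_{i=q,g}\int_0^\infty d\varepsilon\,D_i(\varepsilon)\,\tilde\sigma_i(p_T+\varepsilon). \tag{1}
$$

Here $\tilde\sigma_i$ is the unquenched spectrum and $D_i$ is the quenching weight. The color dependence is usually summarized by

$$
C_R=\frac{\langle\varepsilon_g\rangle}{\langle\varepsilon_q\rangle}. \tag{2}
$$

For single partons that radiate independently, $C_R$ equals $r\equiv C_A/C_F=9/4$.

Falcão and Tywoniuk [2] inferred $D_q$ and $D_g$ from ATLAS data and found evidence that they are universal. Their three parametrizations gave $C_R\approx3.5$, $1$ and $2.25$ with wide priors, and a common value $C_R\approx3.5$ with restricted priors. They suggested that secondary emissions in the jet cause the excess, and their Eq. (9) states $C_R>9/4$ for independent energy loss.

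Other work points in the opposite direction. Ratios below $9/4$ appear in parametric and Bayesian fits [3,4] and in event generators [5,6]. Most recently, Bossi, Larose and Mehtar-Tani [7] extracted the two suppression factors from $R_{AA}$ and energy correlators and compared them with exact Casimir scaling. They note the expectation that geometry and higher-order shower effects reduce the contrast between the flavors. The analogous problem for vacuum multiplicities has been treated by asymptotic expansions, fixed-coupling scaling solutions and numerical integration, all of which give ratios below $9/4$ [8–10]. As far as we know, no inequality has been proved for the full evolution at finite energy, and no quantitative lower bound on $C_R$ is known.

In this work we derive bounds on both sides. For the standard in-medium phase space, under the conditions on the coupling listed in Sec. III C,

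$$
\frac65\le C_R\le\frac94 . \tag{3}
$$

This holds for any number of primary and secondary emissions. Multi-parton quenching, as described by this evolution, therefore cannot produce $C_R\approx3.5$. The work is analytic, and we perform no new fit.

Section II sets up the evolution and a method for comparing its solutions. The bounds are derived in Sec. III and applied to LHC extractions in Sec. IV. We conclude in Sec. V. Two estimates are proved in the appendices.

## II. Energy loss of a resolved parton shower

A jet first branches as in vacuum, and the partons resolved by the medium then lose energy [11,12]. Our working hypotheses are the following.

1. Resolved partons lose non-negative amounts of energy independently. The single-parton distributions are Poissonian, with an intensity proportional to the color factor $C_i$, as in Ref. [2]. Here $C_q=C_F=4/3$ and $C_g=C_A=3$. The emission spectrum is arbitrary, provided its mean is bounded.
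2. The resolved partons come from an angular-ordered shower with $3\le n_f\le5$ flavors. The coupling and the resolution criterion are the same in all splitting channels.
3. Quark and gluon jets sample the same ensemble of medium configurations.

We work at a fixed configuration until Sec. IV.

### A. Evolution of the quenching weights

Let $Q_i(p,t)=\int d\varepsilon\,D_i(\varepsilon)e^{-\nu\varepsilon}$ describe a jet of energy $p\le p_{\max}$ and opening angle $\theta$. The evolution variable is $t=\ln(\theta/\theta_c)\ge0$, where $\theta_c$ is the coherence angle, and $\nu$ is held fixed. We write $\bar z=1-z$ and $y=z\bar z$.

The splitting rate contains a factor $a(z,p,t)\ge0$, symmetric under $z\leftrightarrow\bar z$, for which $\int dz\,a/y$ is bounded. The standard choice is [13]

$$
a=\frac{\alpha_s(\kappa\theta)}{\pi}\,\Theta(\kappa-\kappa_0),\qquad \kappa=yp,\qquad \kappa_0=\Big(\frac{2\hat q}{3\theta^4}\Big)^{1/3}. \tag{4}
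$$

The step function requires the formation time to be shorter than the decoherence time. We keep $a$ general until Sec. III C.

The $Q_i$ obey a non-linear DGLAP equation [11,13,14], in which each splitting $i\to jk$ contributes its rate times $Q_jQ_k-Q_i$. In terms of $U_i=-\ln Q_i$ and $\phi(x)=1-e^{-x}$, it reads

$$
\begin{aligned}
\partial_tU_q&=C_F\int_0^1dz\,a\,P(z)\,\phi(I_{qg}),\\
\partial_tU_g&=\int_0^1dz\,a\,\Big\{C_A\big[P(z)-z^2\big]\phi(I_{gg})+n_fz^2\phi(I_{q\bar q})\Big\},
\end{aligned}\tag{5}
$$

where $P(z)=(1+\bar z^2)/z$ and

$$
\begin{aligned}
I_{qg}(z)&=U_g(zp)+U_q(\bar zp)-U_q(p),\\
I_{gg}(z)&=U_g(zp)+U_g(\bar zp)-U_g(p),\\
I_{q\bar q}(z)&=U_q(zp)+U_q(\bar zp)-U_g(p).
\end{aligned}\tag{6}
$$

The gluon kernels are the usual ones. Under $z\leftrightarrow\bar z$, $P-z^2$ averages to $z/\bar z+\bar z/z+z\bar z$, and $z^2$ averages to $(z^2+\bar z^2)/2$. Hypothesis 1 gives the initial condition $U_g=rU_q$ at $t=0$.

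At small $\nu$ we have $U_i\simeq\nu m_i$, with $m_i=\langle\varepsilon_i\rangle$. The mean losses therefore obey Eqs. (5) and (6) with $U\to m$ and $\phi(x)=x$.

When the integrals are folded onto $0<z\le1/2$, the kernels become

$$
w_q=P(z)+P(\bar z)=\frac2y-3,\qquad w_g=\frac{2(1-y)^2}{y},\qquad h=1-2y, \tag{7}
$$

for $q\to qg$, $g\to gg$ and $g\to q\bar q$, respectively. They satisfy

$$
w_q=w_g+h,\qquad C_Aw_g-2C_Fw_q=\frac{2(1-3y)^2}{3y}\ge0. \tag{8}
$$

The first identity is the familiar supersymmetric relation between splitting functions [15]. The second uses $N_c=3$.

### B. The soft limit

If only soft gluons are kept, Eq. (5) reduces to

$$
\partial_tU_i=2C_i\int\frac{dz}{z}\,a\,\phi\big(U_g(zp)\big). \tag{9}
$$

The integral does not depend on $i$, so $Q_g=Q_q^{\,r}$ and $C_R=9/4$ at all $t$. This is a well-known property of double-logarithmic generating functions [15]; see also Ref. [16].

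Equation (9) includes all secondary emissions. Each primary gluon starts the same cascade whatever its parent was, so secondaries enhance the two losses by the same factor. Any departure from $9/4$ must come from hard splittings, recoil and flavor conversion.

### C. Comparison of solutions

We control these effects with a comparison argument of a standard type [17]. Fix $s>0$. Let $B_s[V]$ be the expression for $\partial_t(U_g-sU_q)$ given by Eq. (5), with $U_g$ replaced by a function $V$.

*Suppose that $B_s[V](p,t)\le0$ whenever $0\le V\le sU_q$ at all energies and $V(p)=sU_q(p)$. If $U_g\le sU_q$ at $t=0$, then $U_g\le sU_q$ at all $t$.* We call such a $p$ a contact point.

To prove this, note that the $U_i$ are bounded, since $Q_i$ lies between $1$ and its initial value times the no-splitting probability. The $m_i$ are also bounded, since they obey a linear equation with a bounded kernel. Hence $B_s$ is Lipschitz in the supremum norm, with some constant $\Lambda$.

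Define $d(t)=\sup_p(U_g-sU_q)_+$ and $V=\min(U_g,sU_q)$. Any $p$ with $U_g>sU_q$ is a contact point of $V$, and there

$$
\partial_t(U_g-sU_q)\le B_s[V]+\Lambda d\le\Lambda d .
$$

Thus $d(t)\le\Lambda\int_0^td(t')\,dt'$, and Grönwall's inequality gives $d=0$.

The same argument with $V=\max(U_g,sU_q)$ shows that $U_g\ge sU_q$ is preserved if $B_s[V]\ge0$ at the contact points of every $V\ge sU_q$.

## III. Bounds on the color dependence

### A. Casimir scaling as an upper bound

Assume that quark-jet quenching does not weaken as the energy grows at fixed $\nu$:

$$
U_q(zp,t)\le U_q(p,t)\qquad\text{for all }z,p,t. \tag{10}
$$

No corresponding assumption is made about gluon jets. For $s=r$, Eq. (5) gives

$$
\frac{B_r}{C_A}=\int_0^1dz\,a\,\Big\{(P-z^2)\big[\phi(I_{gg})-\phi(I_{qg})\big]+z^2\Big[\frac{n_f}{3}\phi(I_{q\bar q})-\phi(I_{qg})\Big]\Big\}. \tag{11}
$$

Consider a contact point, and put $\Delta=U_q(p)-U_q(\bar zp)\ge0$. Then

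$$
\begin{aligned}
I_{qg}&=V(zp)-\Delta,\\
I_{gg}&\le V(zp)-r\Delta\le I_{qg},\\
I_{q\bar q}&=-\Delta+U_q(zp)-(r-1)U_q(p)\le-\Delta\le\min(0,I_{qg}).
\end{aligned}\tag{12}
$$

The last line uses $r\ge2$.

The function $\phi$ is increasing and $P\ge z^2$, so the first term of Eq. (11) is non-positive. Since $\phi(I_{q\bar q})\le0$ and $n_f\ge3$, we have $(n_f/3)\phi(I_{q\bar q})\le\phi(I_{q\bar q})\le\phi(I_{qg})$, so the second term is non-positive as well. Section II C then gives

$$
Q_g(\nu)\ge Q_q(\nu)^{9/4}. \tag{13}
$$

The proof applies unchanged to $\phi(x)=x$. If $m_q$ is non-decreasing in $p$, then

$$
m_g\le\tfrac94\,m_q . \tag{14}
$$

Physically, all three corrections to the soft limit act in the same direction. Per unit color charge, a gluon emits fewer hard gluons than a quark. It pays more for recoil. It can also convert into a $q\bar q$ pair, whose total charge $2C_F$ is less than $C_A$.

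The constant $9/4$ cannot be lowered, because it is attained by unresolved jets and in the soft limit.

### B. Lower bounds

Now assume that, for some $0\le\gamma\le1$, the mean quark-jet loss grows no faster than $p^\gamma$:

$$
m_q(zp,t)\ge z^\gamma m_q(p,t)\qquad\text{for all }z,p,t. \tag{15}
$$

Take $s=2-\gamma$ and $\delta=1-\gamma$. Consider a contact point of $V\ge sm_q$, and use the folded form of $B_s$.

The coefficient of $V(zp)$ in the integrand is $C_Aw_g-sC_FP(z)$, which is non-negative by Eq. (8). The same holds for $V(\bar zp)$. Setting $V=sm_q$ can therefore only lower $B_s$.

Write $x=m_q(zp)/m_q(p)$, $\bar x=m_q(\bar zp)/m_q(p)$ and $X=x+\bar x$. The integrand is then $s\,a\,m_q(p)$ times

$$
(C_Aw_g-C_Fw_q)(X-1)+\frac{n_fh}{s}(X-s)-\delta\,C_F\big[P(z)x+P(\bar z)\bar x\big]. \tag{16}
$$

By Eq. (8) this expression increases with $x$ and $\bar x$, so it suffices to take $x=z^\gamma$ and $\bar x=\bar z^\gamma$.

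Now $X$ is convex in $\delta$, with values $1$ and $2$ at the endpoints. Hence $X\le s$, and replacing $n_f/s$ by $5$ lowers Eq. (16) further. What remains is

$$
F(\delta)=M\big(z^{1-\delta}+\bar z^{1-\delta}-1\big)-5h\delta-C_F\,\delta\Big[\frac{1+\bar z^2}{z^{\delta}}+\frac{1+z^2}{\bar z^{\delta}}\Big], \tag{17}
$$

with $M=10/(3y)-3-4y$. Appendix A shows that $F\ge0$ for $0\le\delta\le1$. Therefore

$$
m_g\ge(2-\gamma)\,m_q . \tag{18}
$$

This bound is close to optimal. Take a $p$-independent rate concentrated at $z=1/2$, and single-parton losses proportional to $C_ip^\gamma$. Then $m_i\propto p^\gamma$ at all $t$, and $m_g/m_q$ tends to the positive root $s$ of

$$
\tfrac{41}{6}s(X-1)+\tfrac{n_f}{2}(X-s)-\tfrac{10}{3}s(s-1)X=0,\qquad X=2^{1-\gamma}.
$$

For $n_f=3$ and $\gamma=0,\frac12,1$, the roots are $2.02$, $1.57$ and $1$. Equation (18) gives $2$, $1.5$ and $1$.

There is also a lower bound at finite $\nu$. Suppose that $U_q/p$ is non-increasing in $p$, and take $s=1$. At a contact point, both $I_{qg}(z)$ and $I_{qg}(\bar z)$ lie between $I_{q\bar q}\ge0$ and $I_{gg}$. The folded integrand is then at least $a(C_Aw_g-C_Fw_q)\phi(I_{gg})\ge0$, and so

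$$
Q_g(\nu)\le Q_q(\nu). \tag{19}
$$

### C. Removing the conditions on the solution

The bounds above hold for any rate, but they assume something about the quark-jet solution. In two settings no such assumption is needed.

**Exact kinematics.** Take a rate of the form (4), with the following properties.

- The single-parton mean losses do not depend on $p$, as in Ref. [13].
- The boundary $\kappa_0(t)$ is continuously differentiable, with $-d\ln\kappa_0/dt\ge b>0$.
- The coupling is frozen for $\kappa<4\kappa_0$. It satisfies $\alpha_s\le b/4$ and $0\le\beta\le1/2$, where $\beta=-\partial\ln\alpha_s/\partial\ln\kappa$.

Equation (4) has $b=4/3$, so the requirement is $\alpha_s\le1/3$. A fixed coupling is allowed. So is the one-loop coupling, for which $\beta=(33-2n_f)\alpha_s/6\pi<1/2$ in this range.

Appendix B proves that, under these conditions,

$$
0\le\frac{\partial\ln m_i}{\partial\ln p}\le\frac45\qquad\text{for all }p,t. \tag{20}
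$$

Equations (14) and (18) then give $\frac65m_q\le m_g\le\frac94m_q$.

**Next-to-double-logarithmic accuracy.** In the folded equation, replace $I_{qg}(z)$, $I_{qg}(\bar z)$ and $I_{gg}$ by $U_g(zp)$, and replace $I_{q\bar q}$ by $2U_q(p)-U_g(p)$. This keeps the full kernels and drops recoil. The omitted terms involve $\partial U/\partial\ln p$ without a soft singularity, so they lie beyond this accuracy [18]. The replacement is exact if the rate and the single-parton weights are independent of $p$.

At the respective contact points, Eq. (8) gives

$$
\begin{aligned}
B_r&=\int_0^{1/2}dz\,a\,h\,\big[n_f\,\phi\big(-\tfrac14U_q(p)\big)-C_A\,\phi\big(V(zp)\big)\big]\le0,\\
B_2&=\int_0^{1/2}dz\,a\,(C_Aw_g-2C_Fw_q)\,\phi\big(V(zp)\big)\ge0 .
\end{aligned}
$$

For this equation, with any coupling, phase space and $\nu$, we conclude that

$$
Q_q^{9/4}\le Q_g\le Q_q^2,\qquad 2m_q\le m_g\le\tfrac94m_q. \tag{21}
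$$

## IV. Consequences for LHC measurements

### A. From quenching weights to suppression factors

Measured quenching weights are averages over production points, directions and medium fluctuations. The bounds on $m_i$ are linear, so they survive this average. This completes the proof of Eq. (3), and of $2-\gamma\le C_R\le9/4$ under the conditions of Secs. III A and III B.

The upper bound also survives if jets are labeled by the parton leaving the hard vertex, as in Ref. [2]. Each labeled mean is then a mixture of the quark and gluon means, and the ratio of two such mixtures is at most $9/4$. The lower bounds refer to the flavor at the angular scale of the jet.

For the Laplace transforms, Jensen's inequality gives

$$
\langle Q_q\rangle^{9/4}\le\langle Q_q^{9/4}\rangle\le\langle Q_g\rangle\le\langle Q_q\rangle . \tag{22}
$$

This follows unconditionally from Eq. (21). With exact kinematics it follows from Eqs. (13) and (19), under their stated conditions.

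As in Ref. [2], we take $D_i$ to be independent of energy across the convolution (1). For power-law spectra with indices $n_g\ge n_q$, the suppression factors are

$$
S_i=\int d\varepsilon\,D_i(\varepsilon)\,(1+\varepsilon/p_T)^{-n_i}.
$$

No large-$n$ approximation is needed, because

$$
(1+\varepsilon/p_T)^{-n_q}=\int d\mu(u)\,e^{-u\varepsilon/p_T},\qquad d\mu=\frac{u^{n_q-1}e^{-u}}{\Gamma(n_q)}\,du,
$$

and $\mu$ is a probability measure. With $\eta=n_g/n_q$, two more applications of Jensen's inequality give

$$
S_g\ge\Big[\int d\mu\,\langle Q_g\rangle\Big]^{\eta}\ge\Big[\int d\mu\,\langle Q_q\rangle^{r}\Big]^{\eta}\ge S_q^{\,r\eta}.
$$

Also $S_g\le\int d\mu\,\langle Q_g\rangle\le S_q$. Therefore

$$
1\le\frac{\ln S_g}{\ln S_q}\le\frac94\,\frac{n_g}{n_q}. \tag{23}
$$

This relation does not involve the shapes of the $D_i$. It is also insensitive to their tails, which survival bias hides and which strongly affect $C_R$.

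A single inclusive measurement now confines both flavors. Let $R_{AA}=fS_q+(1-f)S_g$ be taken relative to the unquenched nuclear baseline, whose quark fraction is $f$. Then

$$
R_{AA}\le S_q\le S_*,\qquad S_*^{\,r\eta}\le S_g\le R_{AA},\qquad\text{where } fS_*+(1-f)S_*^{\,r\eta}=R_{AA}. \tag{24}
$$

The round values $R_{AA}=0.5$ and $f=0.4$ are representative of central collisions near 100 GeV [19]. With $\eta=1$ they give $0.50\le S_q\lesssim0.66$ and $0.39\lesssim S_g\le0.50$.

### B. Bias from a common shape

Casimir scaling multiplies the *number* of emissions by $9/4$, and so changes the shape of the distribution. A fit with a common shape instead multiplies the lost *energy* by a factor $c=C_R^{\rm fit}$.

For $c>1$ and any distribution of non-zero width, such a fit has

$$
Q_g=\big\langle(e^{-\nu\varepsilon_q})^c\big\rangle>Q_q^{\,c}.
$$

If it reproduces $Q_g=Q_q^{9/4}$ at even one $\nu>0$, it must return $C_R^{\rm fit}>9/4$.

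For a gamma distribution of shape $\alpha$ we have $Q=(1+\nu\langle\varepsilon\rangle/\alpha)^{-\alpha}$, and hence

$$
C_R^{\rm fit}=\frac{Q_g^{-1/\alpha}-1}{Q_q^{-1/\alpha}-1}. \tag{25}
$$

The restricted prior of Ref. [2] imposes $1.11\le\alpha_{q,g}\le2$. This excludes Casimir scaling of the full distribution, which requires $\alpha_g/\alpha_q=9/4$. Both posteriors there favor the lower end of the range. Table I evaluates Eq. (25) at $\alpha=1.11$.

| Input | $Q_q$ | $Q_g$ | $\ln Q_g/\ln Q_q$ | $C_R^{\rm fit}$ |
|---|---|---|---|---|
| Exact Casimir scaling | 0.660 | 0.393 | 2.25 | 2.9 |
| $C_R^{\rm fit}=3.5$ | 0.686 | 0.376 | 2.60 | 3.5 |
| Decoherent fit of Ref. [7] | 0.65 | 0.40 | 2.13 | 2.7 |

*Table I. Apparent color ratio for a common gamma shape, with $S_i\simeq Q_i$ at a single $\nu$. The first two rows have $R_{AA}=0.5$ and $f=0.4$.*

In this example exact Casimir scaling is reported as $2.9$. A further change of about 4% in each suppression factor gives $3.5$. The table shows the size of the bias at one kinematic point. It does not establish how much of the global result of Ref. [2] is due to it.

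### C. Comment on other extractions

The decoherent fit of Ref. [7] satisfies Eq. (23). The coherent fit there gives $S_q=0.76$–$0.79$ and $S_g=0.27$–$0.30$, so that $\ln S_g/\ln S_q>4.3$. By Eq. (23), these central values would require $n_g/n_q>1.9$. Without such a difference in slopes, no emission spectrum, path-length distribution or shower covered by Eq. (23) can produce them. This proves, within our hypotheses, the expectation stated by those authors.

The value $1.78\pm0.12$ of Ref. [3] lies inside the window (3). The values $3.5$ and $1$ obtained in Ref. [2] lie outside it.

## V. Conclusions

We have determined how far multi-parton quenching can move the color dependence of jet energy loss away from Casimir scaling. The main results are the following.

- With exact kinematics and the conditions of Sec. III C, $6/5\le C_R\le9/4$. This reverses the inequality proposed in Ref. [2].
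- For any splitting rate, $2-\gamma\le C_R\le9/4$ if the quark-jet loss is non-decreasing in energy and obeys Eq. (15). The upper end is optimal and the lower end is nearly so.
- The suppression factors obey Eq. (23), which can be tested without choosing a form for $D_i$.
- A common shape for the two flavors turns exact Casimir scaling into apparent super-Casimir scaling.

These are statements about the evolution equation (5), rather than about full QCD. They do not cover non-global evolution [20], flavor-dependent resolution criteria, or correlations between the losses of different partons at a fixed medium configuration. At finite $\nu$ with exact recoil, the conditions on $U_q$ remain assumptions, since Appendix B proves them only for the means.

Future Bayesian analyses can impose the bounds as priors, or compare the evidence with and without them. A confirmed violation would point to the baseline, to non-Casimir loss of single partons, or to dynamics beyond Eq. (5).

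## Appendix A: Positivity of $F$

Fix $0<z\le1/2$, and let $\ell=-\ln z\ge\bar\ell=-\ln\bar z$. The function $F$ is entire and $F(0)=0$, so we write $F=\sum_{k\ge1}c_k\delta^k$. From Eq. (8), $F(1)=C_Aw_g-2C_Fw_q\ge0$.

The entropy $H=z\ell+\bar z\bar\ell$ satisfies

$$
\ln2-H=\sum_{k\ge1}\frac{(1-2z)^{2k}}{2k(2k-1)}\le(1-2z)^2\ln2 .
$$

Hence $H\ge4y\ln2\ge11y/4$. For $y\le1/4$ this gives

$$
c_1=MH-9+\tfrac{38}{3}y\ge\tfrac16+\tfrac{53}{12}y-11y^2>0 .
$$

For $k\ge2$ we have $k!\,c_k=MN_k-kC_FE_k$, with

$$
N_k=z\ell^k+\bar z\bar\ell^k,\qquad E_k=(1+\bar z^2)\ell^{k-1}+(1+z^2)\bar\ell^{k-1}.
$$

Clearly $N_{k+1}\le\ell N_k$. We also have $(k+1)E_{k+1}\ge\ell\,kE_k$. To see this, put $u=\bar\ell/\ell\le1$ and $c=(1+z^2)/(1+\bar z^2)\le1$. The inequality becomes $1+cu^k\ge c\,ku^{k-1}(1-u)$, which holds because $ku^{k-1}(1-u)\le1-u^k$.

Thus $N_k/(kE_k)$ is non-increasing, and the $c_k$ change sign at most once, from positive to negative. If none is negative, then $F\ge0$ at once. Otherwise let $K$ be the last index with $c_K\ge0$. For $0\le\delta\le1$, every term satisfies $c_k\delta^k\ge c_k\delta^K$. Summing gives $F(\delta)\ge\delta^KF(1)\ge0$.

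## Appendix B: Energy dependence of the mean losses

Here we prove Eq. (20). Choose units in which $m_i(p,0)=C_i$, set $\gamma=4/5$, and let a prime denote $p\,\partial_p$. The folded equation is

$$
\partial_tm_i=(\mathcal Lm)_i=\int_{z_0}^{1/2}dz\,a\,\Sigma_i,
$$

where

$$
\Sigma_q=C_F\big[P(z)I_{qg}(z)+P(\bar z)I_{qg}(\bar z)\big],\qquad \Sigma_g=C_Aw_gI_{gg}+n_fhI_{q\bar q}.
$$

The edge $z_0$ is defined by $z_0\bar z_0=y_0\equiv\kappa_0/p$. For $p\le4\kappa_0(t)$ we set $z_0=1/2$. Such a parton cannot split at this or any smaller angle, so $m_i=C_i$. We call it inert.

Differentiating in $\ln p$ gives

$$
\partial_tm_i'=(\mathcal Lm')_i-\int dz\,\beta\,a\,\Sigma_i+a_0J\,\Sigma_i(z_0),\qquad J=\frac{y_0}{1-2z_0}. \tag{B1}
$$

Here $a_0\le b/4\pi$ is the frozen value of $a$, and the edge term is absent for inert partons. Because $\partial_tz_0\le-bJ$, we have $\int J\,dt\le|\Delta z_0|/b$. The threshold singularity is therefore integrable, and $m_i$ and $m_i'$ are continuous in $t$, uniformly for $p\le p_{\max}$.

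Consider the inequalities

$$
m_i'\le\gamma\,m_i,\qquad m_g\le\tfrac52m_q . \tag{B2}
$$

They hold strictly at $t=0$. We show that if they hold on $[0,T]$, then they hold there with a uniform margin, and that $m_i'\ge0$. By continuity they then hold for all $t$.

### 1. Signs of the increments

Equations (B2) and (18) give $m_g\ge m_q$. Appendix A gives $z^\gamma+\bar z^\gamma-1\ge H/5\ge11y/20$. It follows that

$$
I_{qg}\ge0,\qquad I_{gg}\ge\tfrac{11}{20}\,y\,m_g(p),\qquad I_{gg}\ge I_{q\bar q}\ge-\tfrac35m_g(p).
$$

Hence $\Sigma_q\ge0$. Since $(1-y)^2\ge h$, we also have $\Sigma_g\ge m_g\big[\tfrac{33}{10}(1-y)^2-3h\big]\ge0$.

### 2. Monotonicity

The running-coupling term in Eq. (B1) is negative, so we first integrate by parts. For a function $v(z)$, define $\nabla=p\,\partial_p-v\,\partial_z$. If $av$ vanishes at the endpoints, then for any kernel $K(z)$ and increment $I$,

$$
\Big(\int dz\,aKI\Big)'=\int dz\,aK\,\nabla I+\int dz\,I\,\big[\chi Ka'-a\,\partial_z(vK)\big], \tag{B3}
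$$

where $\chi=1-(1-2z)v/y$. The step function contributes positively to $a'$, so $a'\ge-a/2$ as a measure.

In $\nabla I$, the derivatives $m'(zp)$ and $m'(\bar zp)$ have coefficients $1-v/z$ and $1+v/\bar z$. Both are non-negative for the choices below. The last integral in Eq. (B3) acts as a source.

For the quark, take $K=P$ and $v=y$ on $(0,1)$, so that $\chi=2z$. The source density is at least

$$
aI_{qg}\big[-(1+\bar z^2)+1+3\bar z^2\big]\ge0 .
$$

For the gluon, take $K=w_g,h$ and $v=y(1-2z)$ on $(0,1/2)$. Then $\chi=4y$ and $-\partial_z(vK)=2yK-(1-4y)\,\partial_y(yK)$. The source density is

$$
(4ya'+2ya)\,\Sigma_g+a(1-4y)\big[12(1-y)I_{gg}-n_f(1-4y)I_{q\bar q}\big],
$$

which is non-negative by step 1.

The $m_i'$ thus obey a linear gain–loss equation with non-negative gain kernels, non-negative sources and zero initial data. Iterating its integral form gives $m_i'\ge0$. Equation (14) then gives $m_g\le\frac94m_q$, which improves the second inequality in Eq. (B2).

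### 3. The edge term

At $z=z_0$ the softer daughter has energy $\kappa_0/\bar z_0\le2\kappa_0$, so it is inert. Monotonicity then gives $I_{gg}\le C_A$, $I_{qg}(z_0)\le C_A$ and $I_{q\bar q}\le C_F$.

The harder daughter has energy $\kappa_0/z_0$. By Eq. (B2), $m_q(\bar z_0p)\le C_F\max\{1,(4z_0)^{-\gamma}\}$, and so

$$
I_{qg}(\bar z_0)\le C_F+\tfrac54m_q(\bar z_0p)\le C_A+\tfrac53\big[(4z_0)^{-\gamma}-1\big]_+ .
$$

For $z\le1/4$ we have $yP(\bar z)\le17z/16$ and $z[(4z)^{-4/5}-1]\le5^{-5/4}<0.134$. Since $\frac59\cdot\frac{17}{16}\cdot0.134<0.08$, both flavors satisfy

$$
\Sigma_i(z_0)\le C_iC_A\,W(z_0),\qquad W(z)=w_q+\frac{0.08}{y}\,\Theta(\tfrac14-z).
$$

By Eq. (B1) and $\Sigma_i\ge0$, the quantity $Z_i=\gamma m_i-m_i'$ obeys

$$
\partial_tZ_i\ge(\mathcal LZ)_i-C_iC_A\,a_0J\,W(z_0),\qquad Z_i(p,0)=\gamma\,C_i. \tag{B4}
$$

### 4. A positive lower bound on $Z_i$

Define

$$
\psi(p,t)=\gamma-\frac{3}{4\pi}\int_{z_0}^{1/2}dz\,\sigma(z),\qquad
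\sigma(z)=\begin{cases}(8.32-0.137/z)_+,&z\le1/7,\\ W(z),&z>1/7.\end{cases}
$$

The full integral of $\sigma$ is less than

$$
0.756+\big(2\ln6-\tfrac{15}{14}\big)+0.08\ln2<3.33 .
$$

Hence $\psi>0.005$. The function $\psi$ is non-increasing in $p$ and equals $\gamma$ for inert partons. From $\partial_tz_0\le-bJ$ and $a_0\le b/4\pi$,

$$
\partial_t\psi\le-C_A\,a_0J\,\sigma(z_0). \tag{B5}
$$

Now apply $\mathcal L$ to the pair $C_i\psi$, and use $\psi(zp),\psi(\bar zp)\ge\psi(p)$. The quark integrand is at least $aC_FC_AP(z)\psi(zp)$. The gluon integrand is at least $aC_A^2(w_g-\frac5{27})\psi(zp)$. On $z\le1/2$, both $P$ and $w_g-\frac5{27}$ exceed $2/z-11/5>0$. In particular $(\mathcal L[C\psi])_i\ge0$.

For $z_0\le1/7$ we need a stronger estimate. In the range $z_0<z<4y_0<1/2$ the softer daughter is inert and $a=a_0$. Keeping only this range gives $(\mathcal L[C\psi])_i\ge C_iC_Aa_0\gamma G$, where

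$$
G=\int_{z_0}^{4y_0}dz\,\Big(\frac2z-\frac{11}5\Big)\ge2.772-8.6\,z_0 .
$$

It follows that

$$
W-\frac{\gamma G}{J}\le\frac{-0.1376+8.3152\,z_0-10.76\,z_0^2}{z_0\bar z_0}\le\sigma(z_0).
$$

For every $z_0$, therefore, Eq. (B5) implies

$$
\partial_t(C_i\psi)\le(\mathcal L[C\psi])_i-C_iC_A\,a_0J\,W(z_0).
$$

Subtract this from Eq. (B4). The difference $Z_i-C_i\psi$ obeys a gain–loss equation with a non-negative source and non-negative initial data. Hence $Z_i\ge C_i\psi>0.005\,C_i$.

This improves the first inequality in Eq. (B2) by a uniform margin, and completes the proof of Eq. (20).

## References

[1] R. Baier, Yu. L. Dokshitzer, A. H. Mueller and D. Schiff, JHEP 09 (2001) 033.

[2] A. Falcão and K. Tywoniuk, arXiv:2411.14552.

[3] M. Spousta, Phys. Lett. B 767 (2017) 10.

[4] S.-L. Zhang, E. Wang, H. Xing and B.-W. Zhang, arXiv:2303.14881.

[5] L. Apolinário, J. Barata and G. Milhano, arXiv:2003.02893.

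[6] J. M. Silva, arXiv:2610.27182.

[7] H. Bossi, M. Larose and Y. Mehtar-Tani, arXiv:2609.05609.

[8] I. M. Dremin and R. C. Hwa, Phys. Lett. B 324 (1994) 477.

[9] A. Capella et al., arXiv:hep-ph/9910226.

[10] S. Lupia and W. Ochs, arXiv:hep-ph/9707393.

[11] Y. Mehtar-Tani and K. Tywoniuk, Phys. Rev. D 98 (2018) 051501.

[12] P. Caucal, E. Iancu, A. H. Mueller and G. Soyez, Phys. Rev. Lett. 120 (2018) 232001.

[13] Y. Mehtar-Tani, D. Pablos and K. Tywoniuk, arXiv:2101.01742.

[14] Y. Mehtar-Tani, arXiv:2609.05614.

[15] Yu. L. Dokshitzer, V. A. Khoze, A. H. Mueller and S. I. Troyan, *Basics of Perturbative QCD* (Editions Frontières, 1991).

[16] P. Caucal, E. Iancu and G. Soyez, JHEP 10 (2019) 273.

[17] W. Walter, *Differential and Integral Inequalities* (Springer, 1970).

[18] R. Medves, A. Soto-Ontoso and G. Soyez, arXiv:2205.02861.

[19] ATLAS Collaboration, Phys. Lett. B 846 (2023) 138154.

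[20] P. Caucal and Y. Mehtar-Tani, arXiv:2608.25984.
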